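\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bP}{{\mathbf P}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
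\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Globally generated log tangent bundle]{On manifolds with globally generated logarithmic tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We describe the compact complex manifolds, K\"ahler or not, whose logarithmic tangent bundle is generated by global sections. The principal $(\C^*)^m$-bundle defined by the boundary components is a fiber bundle over a smooth spherical variety with complex parallelizable fiber. We characterize the homogeneous spaces which occur as complements of the boundary, and classify the corresponding compactifications by fans.
\end{abstract}
\maketitle

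\section{Introduction}

A compact complex manifold with globally generated tangent bundle is homogeneous. Tits \cite{Ti} and Borel--Remmert \cite{BR} showed that it is a bundle over a flag manifold with parallelizable fiber. By Wang's theorem \cite{Wa}, this fiber is a quotient of a complex Lie group by a discrete subgroup.

Now let $D$ be a normal crossing divisor on a compact complex manifold $\bar X$. The pair is called \emph{log homogeneous} if the logarithmic tangent bundle $\cT(-\log D)$ is globally generated, and \emph{log parallelizable} if it is trivial.

Winkelmann studied log parallelizable pairs, first in the K\"ahler case \cite{W1} and then in general \cite{W2,W3}. He proved that $\bar X$ is a bundle over a compact parallelizable manifold whose fiber is a compactification of a semi-torus. (The preprint \cite{W2} asserts that the fiber is toric. This is too strong, see Example~\ref{ex-hopf}; we have quoted the published form \cite{W3}.) Ishida's classification of manifolds with maximal torus actions \cite{I} describes the commutative case by fans. Brion \cite{Br} studied log homogeneous pairs which are \emph{algebraic}, and showed that they are bundles over abelian varieties with spherical fibers. Here \emph{spherical} means that a Borel subgroup of a reductive group has an open orbit.

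We assume neither that $\cT(-\log D)$ is trivial nor that $\bar X$ is algebraic or K\"ahler. The resulting class contains all compact homogeneous manifolds as well as those of Winkelmann, Ishida and Brion. We prove a structure theorem for the whole class and a converse to it. One might expect from \cite{W3} and \cite{Br} that $\bar X$ fibers over a homogeneous manifold with spherical fibers. This is false (Example~\ref{ex-sp}): in general the spherical variety has to be the base.

We use several ideas from earlier work. The Tits morphism of a log homogeneous pair comes from \cite{Br}, and the centrality of the connected isotropy groups in the parallelizable case comes from \cite{W2}. Our models combine Cox's quotient construction \cite{Co} with fans of the kind used in \cite{I,Ba}. The classification follows the pattern of Luna--Vust theory \cite{LV}. The new difficulty is that the Zariski closure of the automorphism group acts only on the target of the Tits morphism, and not on $\bar X$. We use it there to construct vector fields on a slice in $\bar X$, and show that they make the slice log parallelizable.

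\section{The main results}

Manifolds are connected and group actions are holomorphic. We first describe the models.

\begin{definition}
An \emph{admissible pair} $(M,\Gamma)$ consists of a connected complex Lie group $M$ and a discrete subgroup $\Gamma$ such that $M$ acts effectively on $M/\Gamma$, and $A\Gamma$ is closed and cocompact for some closed central complex subgroup $A\simeq(\C^*)^r$, $r\ge0$.
\end{definition}

For such a pair let $C$ be the identity component of the center of $M$, let $C_c$ be its maximal compact subgroup, and let $q:C\to E=C/C_c$ be the projection. Thus $E$ is a real vector space. Put
\[
\Lambda=\{v\in\Lie C:\exp(2\pi\sqrt{-1}\,v)=1\},\qquad \bar v=q(\exp v).
\]
Each $v\in\Lambda$ defines a homomorphism $\lambda_v:\C^*\to C$, $e^s\mapsto\exp(sv)$, and $q(\lambda_v(t))=\log|t|\cdot\bar v$. The map $\Lambda\to E$ need not be injective or have discrete image.

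\begin{definition}
A \emph{fan} consists of $v_1,\dots,v_m\in\Lambda$ and a simplicial complex $\Sigma\ni\emptyset$ with vertex set $\{1,\dots,m\}$, up to renumbering, such that
\begin{itemize}
\item[(F1)] $(v_i)_{i\in I}$ is part of a basis of $\Lambda$ for every $I\in\Sigma$;
\item[(F2)] the map $\bigcup_{I\in\Sigma}\R_{\ge0}^I\to E$, $a\mapsto\sum a_i\bar v_i$, is injective.
\end{itemize}
The image of this map is the \emph{support} $|\Sigma|$.
\end{definition}

Put $T=(\C^*)^m$, $\lambda=\prod\lambda_{v_i}:T\to C$ and
\begin{gather*}
\Omega_\Sigma=\{z\in\C^m:\{i:z_i=0\}\in\Sigma\},\\
Z(M,\Gamma,\Sigma)=(M/\Gamma\times\Omega_\Sigma)/T,\qquad t\cdot(x,z)=(\lambda(t)^{-1}x,tz).
\end{gather*}
This is a manifold, not necessarily compact, with boundary divisor $\{z_1\cdots z_m=0\}$ and trivial logarithmic tangent bundle (Proposition~\ref{p-fan}).

We call $(\bar X,D)$ a \emph{log homogeneous compactification} of $X=G/H$ if $\bar X$ is compact, $D$ has normal crossings, $X=\bar X\setminus D$, and the action of $G$ extends to $\bar X$ so that $\fg=\Lie G$ generates $\cT(-\log D)$. Here $G$ is a connected complex Lie group acting effectively. Every log homogeneous pair is of this form, with $G=\Aut(\bar X,D)^0$. Let $N$ be the normalizer of $\fh=\Lie H$ in $G$.

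\begin{theorem}\label{t1}
Let $(\bar X,D)$ be a log homogeneous compactification of $G/H$, and let $D_1,\dots,D_m$ be the irreducible components of $D$. Let $\sigma:\bar X\to V$ be the Stein factorization of the map defined by $-(K_{\bar X}+D)$.
\begin{enumerate}
\item $V$ is a projective spherical variety with exactly one closed $G$-orbit. The general fiber of $\sigma$ is log parallelizable.
\item There is an affine open set $V^\circ\subset V$ with $G\cdot V^\circ=V$ and
\[
V^\circ\simeq U\times S,\qquad \sigma^{-1}(V^\circ)\simeq U\times Z(M,\Gamma,\Sigma),
\]
compatibly with $\sigma$ and the boundary divisors. Here $U$ is a unipotent group, $S$ an affine toric variety, $(M,\Gamma)$ an admissible pair and $\Sigma$ a fan.
\item The $D_i$ are smooth and their nonempty intersections are connected. If $D\ne0$, its dual complex is a sphere when $G$ is transitive on $V$, and a ball otherwise.
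\item Let $\hat X\to\bar X$ be the principal $T$-bundle defined by the line bundles $\cO(-D_i)$. There is a $G\times T$-equivariant, holomorphically locally trivial fiber bundle $\hat X\to W$ over a smooth spherical variety $W$. Its fiber is the quotient of the Lie group $N^0/H^0$ by the discrete subgroup $(N^0\cap H)/H^0$.
\end{enumerate}
\end{theorem}

For $D=0$, part (4) is the theorem of Tits and Borel--Remmert.

For the converse we construct the objects above from $X=G/H$ alone. This requires four conditions. The first is:
\begin{itemize}
\item[(C1)] The orbit $\Ad(G)\fh\simeq G/N$ is a locally closed algebraic subvariety of the Grassmannian $\Gr(\fg)$, and $N^0H$ has finite index in $N$.
\end{itemize}
Let $V$ be the normalization of the closure of this orbit in its finite covering $V_0=G/N^0H$, and let $\sigma:X\to V_0$ be the projection. The action of $G$ extends to $V$ by normality. Each $v\in V$ determines a subalgebra $\fh_v\subset\fg$. The spaces $\fg/\fh_v$ form a vector bundle $\cQ$, with $\sigma^*\cQ=\cT_X$ and with ample determinant $\cL$. Fix a very ample power $\cL^\nu$, and let $\bG$ be the Zariski closure of the image of $G$ in $GL(\fg)\times GL(H^0(V,\cL^\nu))$. It acts on $V$ and $\cQ$, preserving $V_0$. Fix a reductive Levi subgroup $\bL\subset\bG$, a Borel subgroup $\bB\subset\bL$ and a maximal torus $\bT\subset\bB$.

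Let $O\subset V$ be a closed $\bG$-orbit, and let $o\in O$ be the $\bT$-fixed point whose $\bB$-orbit is open in $O$. Choose a $\bB$-eigenvector $\ell\in H^0(V,\cL^\nu)$ with $\ell(o)\ne0$, and put $V^\circ=\{\ell\ne0\}$. Let $\bP$ be the stabilizer of $\C\ell$ in $\bL$ and $U$ its unipotent radical. The \emph{local structure theorem} (\cite[\S1]{BLV}, \cite[\S4.2]{Tim}) states that $\bP$ is opposite to $\bL_o$, and that there is a closed $\bT$-stable subvariety $S\subset V^\circ$ for which
\[
U\times S\longrightarrow V^\circ
\]
is an isomorphism; moreover $S\cap O=\{o\}$. The Lie algebra of $U$ lifts canonically to a subalgebra $\fu\subset\fg$ (Lemma~\ref{l-lift}). Put $\cQ_S=\cQ|_S/\fu$, and let $\bT_0$ be the identity component of the kernel of the action of $\bT$ on the fiber of $\cQ_S$ at $o$. The next conditions are:
\begin{itemize}
\item[(C2)] $O$ is the only closed orbit in $V$.
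\item[(C3)] Every $\bT_0$-invariant regular function on $S$ is constant.
\end{itemize}
Under (C3), the $\bT_0$-invariant sections of $\cQ_S$ generate a Lie group $M$ acting transitively on $Z_0=X\cap\sigma^{-1}(S)$, with a discrete isotropy group $\Gamma$ (Proposition~\ref{p-slice}). The last condition is:
\begin{itemize}
\item[(C4)] $(M,\Gamma)$ is admissible.
\end{itemize}
Then $\C[S]$ has a basis of characters $\chi$ of $M$ (Proposition~\ref{p-toric}), and we put
\[
\cV=\{q(c):c\in C,\ |\chi(c)|\ge1\text{ for all these }\chi\}\subset E.
\]

\begin{theorem}\label{t2}
$X=G/H$ has a log homogeneous compactification if and only if (C1)--(C4) hold, for one or equivalently for all choices made above. In this case its log homogeneous compactifications, up to isomorphisms which are the identity on $X$, correspond bijectively to the fans with support $\cV$.
\end{theorem}

This is a criterion rather than a list of pairs $(G,H)$. Already for $D=0$, a list would have to include all cocompact lattices in complex Lie groups.

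When the logarithmic tangent sheaf is trivial, $V$ is a point, and the hypothesis on $D$ can be weakened.

\begin{theorem}\label{t3}
Let $D$ be a reduced divisor on a compact complex manifold $\bar X$ which has normal crossings outside an analytic subset of codimension at least three in $\bar X$. The sheaf of vector fields tangent to $D$ is trivial if and only if $(\bar X,D)\simeq Z(M,\Gamma,\Sigma)$ for an admissible pair and a fan with $|\Sigma|=E$. The triple $(M,\Gamma,\Sigma)$ is unique up to isomorphism.

Furthermore, $A$ can be chosen so that $M/\Gamma\to M/A\Gamma$ extends to a bundle $\bar X\to M/A\Gamma$ with toric fiber if and only if the $v_i$ generate a group of rank $\dim E$.
\end{theorem}

The fibration of \cite{W3} is the projection $Z(M,\Gamma,\Sigma)\to M/C\Gamma$, whose fiber is $Z(C,1,\Sigma)$. We do not take up the assertions on invariant connections made in \cite{W2}.

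For algebraic groups the criterion can be simplified. Brion proved that the following condition is necessary and asked whether it is sufficient (\cite{Br}, Theorem 3.2.1 and Problem A). The reductive case is in \cite{BB}.

\begin{theorem}\label{t4}
Let $G$ be a connected linear algebraic group and $H$ an algebraic subgroup. Then $G/H$ has an algebraic log homogeneous compactification if and only if it is spherical under a Levi subgroup of $G$.
\end{theorem}

Three examples show the limits of these statements.

\begin{example}\label{ex-hopf}
The Hopf surface $(\C^2\setminus0)/\langle2\rangle$, with $D$ the image of the coordinate axes, is log parallelizable. Here $M=(\C^*)^2/\langle(2,2)\rangle$ and $\dim E=1$, whereas $v_1,v_2$ are independent. So it is not a toric bundle as in \cite{W2}.
\end{example}

\begin{example}
Let $D$ be the discriminant quartic in the space $\PP^3$ of binary cubics. The exterior product of a basis of $\mathfrak{sl}_2$ is a nonzero section of $\cO(4)$ vanishing on $D$. By Saito's criterion \cite{Sa}, these three fields trivialize the sheaf of vector fields tangent to $D$. But $D$ has cusps along the twisted cubic. Thus ``three'' cannot be replaced by ``two'' in Theorem~\ref{t3}.
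\end{example}

\begin{example}\label{ex-sp}
Let $\omega$ be a symplectic form on $\C^4$ and $G=Sp_4/\{\pm1\}$. The set
\[
\Omega=\{[v:w]\in\PP(\C^4\oplus\C^4):v\wedge w\ne0\}
\]
is a simply connected principal $PGL_2$-bundle over $\Gr(2,4)$. Take a cocompact lattice $\Gamma\subset PGL_2(\C)$, put $\bar X=\Omega/\Gamma$, and let $D$ be the smooth divisor $\{\omega(v,w)=0\}$. By Witt's theorem, $G$ is transitive on $D$ and on its complement. If $v,w$ span a Lagrangian plane, the element acting by $t$ on this plane and by $t^{-1}$ on a Lagrangian complement fixes $[v:w]$ and acts on the normal line of $D$ by $t^{-2}$. Hence the pair is log homogeneous.

By the Borel density theorem, $H$ is Zariski dense in $(Sp_2\times Sp_2)/\{\pm1\}$, so it lies in no proper parabolic subgroup. If $H'\supset H$ is a closed cocompact complex subgroup, the normalizer of $H'^0$ is parabolic \cite{Ti}, hence equal to $G$. Since $G$ is simple, $H'=G$. So $\bar X$ has no nonconstant equivariant map onto a homogeneous $G$-manifold. Nor does a connected solvable complex Lie group have an open orbit on $\bar X$ itself. Such an orbit would have a solvable fundamental group, mapping onto $\pi_1(\bar X)=\Gamma$.
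\end{example}

\section{Logarithmic vector fields}

For a reduced divisor $D$ on a manifold, $\cT(-\log D)$ is the sheaf of vector fields preserving the ideal of $D$. Where $D=\{z_1\cdots z_k=0\}$, it is free with basis $z_1\partial_1,\dots,z_k\partial_k,\partial_{k+1},\dots,\partial_n$. The \emph{value} of a logarithmic field will mean its value in the fiber of this bundle. We identify elements of Lie algebras with their fundamental vector fields, and let them act on functions as derivations.

The values $e_1,\dots,e_k$ of $z_1\partial_1,\dots,z_k\partial_k$ at the origin are the \emph{Euler vectors}. They form the basis, dual to the residues, of the kernel of the map to the ordinary tangent space. Hence $e_i$ depends only on the branch $\{z_i=0\}$. We obtain a holomorphic section $e$ of the pull-back of $\cT(-\log D)$ to the normalization of $D$, invariant under all automorphisms of the pair. A field with value $\sum a_ie_i$ at a point vanishes there as an ordinary vector field, and acts on the conormal line of the $i$-th branch by $a_i$.

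The \emph{strata} of a normal crossing divisor are the connected components of the loci where the number of branches is constant. If the Lie algebra of a connected group generates $\cT(-\log D)$, the orbits are the strata.

\begin{lemma}\label{l-period}
Let $v$ be a complete holomorphic vector field on a manifold. Assume that near some smooth point of a divisor $D$ it is logarithmic, with value $e$ along $D$. Then its flow at time $2\pi\sqrt{-1}$ is the identity.
\end{lemma}

\begin{proof}
Locally $v=z_1w$, where $w$ is holomorphic and $w(z_1)=1$ on $D$. Straightening $w$ gives coordinates $(t,y)$ with $v=t\,u(t,y)\partial_t$ and $u(0,y)=1$. Replace $t$ by
\[
t'=t\exp\int_0^t\bigl(u(s,y)^{-1}-1\bigr)\frac{ds}{s}.
\]
Then $v=t'\partial_{t'}$. So the assertion holds on an open set, hence everywhere.
\end{proof}

\section{Group theoretic preparations}

The closedness assertion of the next lemma is in \cite{W2}, where the second half of the argument is attributed to Raghunathan.

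\begin{lemma}\label{l-center}
If $(M,\Gamma)$ is admissible, then $C\Gamma$ is closed, and $C$ acts freely, properly and cocompactly on $M/\Gamma$. The quotient $C/A$ is compact, and $v\mapsto\bar v$ maps $\Lambda\cap\Lie A$ isomorphically onto a lattice in $E$.
\end{lemma}

\begin{proof}
If $v\in\Lie M$ is fixed by $\Ad\Gamma$, then $g\mapsto\Ad(g)v$ descends to the compact manifold $M/A\Gamma$ and is constant. Thus there are $\gamma_1,\dots,\gamma_k\in\Gamma$ whose common centralizer has identity component $C$. The set
\[
\Theta=\{g\in M:g^{-1}\gamma_jg\in\Gamma\text{ for all }j\}
\]
is closed, and $g\mapsto(g^{-1}\gamma_jg)_j$ is locally constant on it. So the cosets of $C$ contained in $\Theta$ are open in $\Theta$. Every union of them, in particular $C\Gamma$, is therefore closed.

Effectiveness gives $C\cap\Gamma=1$, so $M/\Gamma\to M/C\Gamma$ is a principal $C$-bundle. The fiber $C/A$ of $M/A\Gamma\to M/C\Gamma$ is compact. Hence $A/(S^1)^r\to E$ is a proper homomorphism of vector groups with compact cokernel, that is, an isomorphism.
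\end{proof}

\begin{lemma}\label{l-volume}
A connected complex Lie group acting on a compact parallelizable manifold preserves its holomorphic volume form $\omega$.
\end{lemma}

\begin{proof}
It acts on $\omega$ by a holomorphic character. This character has modulus one, because $\int|\omega|^2$ is preserved.
\end{proof}

\begin{lemma}\label{l-mult}
Let $(M,\Gamma)$ be admissible, and let $R\ne0$ be a finite-dimensional $M$-stable space of holomorphic functions on $M/\Gamma$ on which $A$ acts by scalars. Then $\dim R=1$.
\end{lemma}

\begin{proof}
Evaluation gives an equivariant map $M/A\Gamma\to\PP(R^*)$ whose image $B$ spans $\PP(R^*)$. This image is a projective variety, homogeneous under the Zariski closure of $M$ in $GL(R)$. So it is a flag manifold. By Lemma~\ref{l-volume} and integration over the fibers, $B$ has an invariant smooth volume form. The holomorphic representation of $M$ on $H^0(B,K_B^{-1})$ is thus unitary, hence trivial. Since $K_B^{-1}$ is very ample, $B$ is a point.
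\end{proof}

\section{The parallelizable case}

For $I\subset\{1,\dots,m\}$ let $T_I\subset T$ be the coordinate subtorus $(\C^*)^I$.

\begin{proposition}\label{p-fan}
Let $(M,\Gamma)$ be admissible, let $v_1,\dots,v_m\in\Lambda$, and let $\Sigma$ be a simplicial complex on $\{1,\dots,m\}$. The action of $T$ on $M/\Gamma\times\Omega_\Sigma$ is free and proper if and only if (F1) and (F2) hold.

In this case the boundary of $Z(M,\Gamma,\Sigma)$ has simple normal crossings, the strata are indexed by $\Sigma$, and $\Lie M$ trivializes the logarithmic tangent bundle. The Euler vector along $\{z_i=0\}$ is $v_i$.
\end{proposition}

\begin{proof}
Assume (F2). Suppose that $(x_n,z_n)\to(x,z)$ and $t_n(x_n,z_n)\to(x',z')$, and put $a_n=\log|t_n|\in\R^m$. Since $C$ acts properly, $\sum_ia_{n,i}\bar v_i$ is bounded. If $a_n$ were unbounded, a subsequence of $a_n/\|a_n\|$ would tend to some $a\ne0$ with $\sum a_i\bar v_i=0$. Now $a_i>0$ forces $z_i=0$, and $a_i<0$ forces $z'_i=0$. So the positive and negative parts of $a$ are supported on simplices of $\Sigma$, contradicting (F2). Hence the action is proper.

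Conversely, let $b\ne b'$ violate (F2), and put $t_n=e^{n(b-b')}$ and $z_n=e^{-nb}$. Then $\lambda(t_n)\in C_c$, and both $z_n$ and $t_nz_n$ converge in $\Omega_\Sigma$. So the action is not proper.

The isotropy groups are the kernels of $\lambda|_{T_I}$ for $I\in\Sigma$. Under (F2) these are the groups $\{\theta\in\R^I:\sum\theta_iv_i\in\Lambda\}/\Z^I$. They are trivial exactly when (F1) holds.

The logarithmic tangent bundle of $M/\Gamma\times\Omega_\Sigma$ is trivialized by the $T$-invariant fields of $\Lie M\oplus\Lie T$. On the quotient, $v_i$ and $z_i\partial_i$ induce the same field. The remaining assertions follow.
\end{proof}

We identify the open stratum with $M/\Gamma$ by $[x,z]\mapsto\lambda(z)x$.

\begin{proposition}\label{p-proper}
Let $\Sigma$ be a fan, and let $\chi_1,\dots,\chi_k$ be holomorphic characters of $M$ which are trivial on $\Gamma$. Define linear forms $l_j$ on $E$ by $l_j(q(c))=\log|\chi_j(c)|$, and put $\cV=\{l_1\ge0,\dots,l_k\ge0\}$. Then $\chi=(\chi_j):M/\Gamma\to\C^k$ extends to a proper holomorphic map on $Z=Z(M,\Gamma,\Sigma)$ if and only if $|\Sigma|=\cV$. In particular, $Z$ is compact if and only if $|\Sigma|=E$.
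\end{proposition}

\begin{proof}
We have $\chi_j(\lambda(z)x)=\chi_j(x)\prod_iz_i^{l_j(\bar v_i)}$. So $\chi$ extends exactly when $|\Sigma|\subset\cV$. Assume this.

Let $\Delta$ be the compact set of all $z$ in the closed unit polydisc with $\{i:|z_i|<1\}\in\Sigma$. Every point of $\Omega_\Sigma$ has a neighborhood contained in $T'\Delta$ for some compact $T'\subset T$. Hence every compact subset of $Z$ lies in the image of $B\times\Delta$ for some compact $C_c$-stable $B\subset M/\Gamma$. Since $q(\lambda(\Delta\cap T))=-|\Sigma|$, a subset of $M/\Gamma$ is relatively compact in $Z$ if and only if it lies in
\[
q^{-1}(-|\Sigma|)\cdot B
\]
for some compact $B\subset M/\Gamma$.

Suppose $|\Sigma|=\cV$. Write $M/\Gamma=C\cdot B$ with $B$ compact. A subset on which $\chi$ is bounded lies in $q^{-1}(\Pi)\cdot B$ for a polyhedron $\Pi=\{l_j\le\text{const for all }j\}$. This polyhedron is the sum of $-\cV$ and a compact set. So the subset is relatively compact in $Z$. As $M/\Gamma$ is dense, $\chi$ is proper on $Z$.

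Conversely, if $\chi$ is proper, then $q^{-1}(-\cV)\cdot x$ is relatively compact for $x\in M/\Gamma$. Since $C$ acts properly on $M/\Gamma$, the cone $\cV$ lies within bounded distance of the closed cone $|\Sigma|$. Hence $\cV\subset|\Sigma|$. The last assertion is the case $k=0$.
\end{proof}

\begin{proposition}\label{p-recognize}
Let a connected complex Lie group $M$ act effectively on a manifold $Z$. Let $D$ be a reduced divisor with irreducible components $D_1,\dots,D_m$, such that $Z\setminus D=M/\Gamma$ with $\Gamma$ discrete. Assume that there are central elements $v_i\in\Lie M$ whose values at the smooth points of $D$ on $D_i$ are the Euler vectors. Then $D$ has simple normal crossings.

If in addition some stratum is compact, then $(M,\Gamma)$ is admissible, the $v_i$ and $\Sigma=\{I:\bigcap_{i\in I}D_i\ne\emptyset\}$ form a fan, and the identity of $M/\Gamma$ extends to an isomorphism $Z\simeq Z(M,\Gamma,\Sigma)$. One may take $A=\lambda(T_I)$, where $I$ indexes the components containing the compact stratum.
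\end{proposition}

\begin{proof}
By Lemma~\ref{l-period} the $v_i$ define a central homomorphism $\lambda:T\to M$. Let $p\in Z$ and $I=\{i:p\in D_i\}$. The compact torus $(S^1)^I$ fixes $p$. By Cartan's linearization theorem, the $v_i$ with $i\in I$ are diagonal linear fields in suitable coordinates at $p$. Each vanishes on the hypersurface $D_i$ and has normal eigenvalue one. Thus we can name the coordinates $(y,w)$, with $y\in\C^I$, so that $D_i=\{y_i=0\}$ and $v_i=y_i\partial/\partial y_i$. This proves the first assertion. We rescale so that the chart is a polydisc of radius two.

Let $\hat Z\to Z$ be the principal $T$-bundle defined by the $\cO(-D_i)$. The canonical sections of the $\cO(D_i)$ give an $M$-invariant, $T$-equivariant map $s:\hat Z\to\C^m$, which trivializes $\hat Z$ over $M/\Gamma$. On this open part consider
\[
\Psi(x,s)=(\lambda(s)^{-1}x,s).
\]
Over the chart above, $\hat Z$ has coordinates $(y,w,u)$ with $u\in T$, where $s_i=u_iy_i$ for $i\in I$ and $s_i=u_i$ otherwise. Since $(y,w)=\lambda(y)\cdot(\mathbf 1,w)$, we have
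\[
\Psi(y,w,u)=\bigl(\lambda(u)^{-1}\cdot(\mathbf 1,w),\,s\bigr).
\]
So $\Psi$ extends to a holomorphic map $\hat Z\to M/\Gamma\times\C^m$. Its differential is invertible over $p$: the variables $w$ and $(u_i)_{i\in I}$ give coordinates on $M/\Gamma$ and do not change $s$ when $y=0$, while the other variables give coordinates on $\C^m$.

Thus $\Psi$ is locally biholomorphic. It is injective on a dense open set, hence an open embedding. By $M$-equivariance its image is $M/\Gamma\times s(\hat Z)=M/\Gamma\times\Omega_\Sigma$. It follows that $T$ acts freely and properly on this product, with quotient $Z$. The stratum indexed by $I$ is $(M/\Gamma)/T_I$. If it is compact, $A=\lambda(T_I)$ shows that $(M,\Gamma)$ is admissible, and Proposition~\ref{p-fan} applies.
\end{proof}

\section{The slice}

In this section $X=G/H$ satisfies (C1), and $O$ is any closed $\bG$-orbit in $V$. We use the notation introduced before Theorem~\ref{t2}.

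\begin{lemma}\label{l-lift}
The closed $\bG$-orbits in $V$ are the closed $G$-orbits. All triples $(\bL,\bB,\bT)$ are conjugate under $G$. The inclusion $U\subset\bG$ lifts to a homomorphism $U\to G$ whose Lie algebra $\fu\subset\fg$ is $\bT$-stable.
\end{lemma}

\begin{proof}
A linear Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{Bo}. So the image of $G$ contains $[\bG,\bG]$, which is transitive on each closed $\bG$-orbit. Conversely, a closed $G$-orbit is a subvariety by Chow's theorem, hence $\bG$-stable.

The triples are conjugate under $\bG$. Complete reducibility of the $\bL$-module $\Lie\bG$ shows that $\bG$ is the product of $[\bG,\bG]$ and the centralizer of $\bL$. This gives the second assertion.

The kernel of $\fg\to\Lie\bG$ is central. Hence the semisimple algebra $\Lie[\bL,\bL]$ lifts uniquely to $\fg$, and by uniqueness the lift is $\bT$-equivariant. It remains to note that $U\subset[\bL,\bL]$ is simply connected.
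\end{proof}

By continuity, $\fh_v$ lies in the isotropy algebra $\fg_v$ for every $v\in V$. As $U$ acts freely on $V^\circ$, the space $\fu$ spans a subbundle of $\cQ|_{V^\circ}$. So $\cQ_S$ is a $\bT$-equivariant vector bundle. Its fiber at $o$ is $\fg_o/\fh_o$, because $\fg=\fu\oplus\fg_o$. Moreover $X\cap\sigma^{-1}(V^\circ)=U\times Z_0$. Hence $Z_0$ is a connected manifold with tangent bundle $\sigma^*\cQ_S$.

\begin{proposition}\label{p-slice}
Assume (C3). The space $\fm$ of $\bT_0$-invariant regular sections of $\cQ_S$ trivializes $\cQ_S$. It is the Lie algebra of a connected complex Lie group $M$ acting effectively and transitively on $Z_0$ with discrete isotropy. The group $M$ preserves each $\bT_0$-weight space of $\C[S]\subset\cO(Z_0)$, and these spaces are finite-dimensional.
\end{proposition}

\begin{proof}
By (C3) the weight spaces are finite-dimensional, and $o$ lies in the closure of every $\bT_0$-orbit in $S$. By complete reducibility, a basis of the fiber at $o$ lifts to $\bT_0$-invariant sections. The locus where they fail to be a frame is closed, $\bT_0$-stable and does not contain $o$. So it is empty. By (C3) this frame is a basis of $\fm$.

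The regular sections of $\cQ|_{V^\circ}$ form a quotient $\fq$ of $\C[V^\circ]\otimes\fg$, and they are vector fields on $U\times Z_0$. The formula
\[
[f\zeta,f'\zeta']=ff'[\zeta,\zeta']+f\zeta(f')\zeta'-f'\zeta'(f)\zeta
\]
shows that $\fq$ is a Lie algebra on which $\bT$ acts by automorphisms, compatibly with the action of $\fq$ on $\C[V^\circ]$. Projection to $Z_0$ is a $\bT$-equivariant Lie homomorphism from $\fq^U$ onto the regular sections of $\cQ_S$. Hence $\fm$ is a Lie algebra. It acts on $\C[S]=\C[V^\circ]^U$ by derivations commuting with $\bT_0$. These preserve the finite-dimensional weight spaces, so they have complete flows on $S$.

We show that each $\eta\in\fm$ is also complete on $Z_0$. Lift it to a regular map $\zeta:S\to\fg$. After adding a $\fu$-valued map, we may assume that the tangent vector defined by $\zeta(s)$ at $s$ has zero $U$-component. Then $\eta(x)$ is the value of the fundamental field $\zeta(\sigma(x))$ at $x$. Let $s(t)$, $t\in\R$, be the trajectory of $\eta$ in $S$ through $\sigma(x)$. The equation
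\[
\dot g(t)g(t)^{-1}=\zeta(s(t)),\qquad g(0)=1,
\]
has a solution in $G$ for all $t$. Uniqueness for differential equations gives $g(t)\sigma(x)=s(t)$. So $g(t)x$ is the trajectory of $\eta$ through $x$.

A finite-dimensional Lie algebra of complete vector fields integrates to a group action \cite{Pa}. As $\fm$ trivializes the tangent bundle of $Z_0$, this action is transitive with discrete isotropy.
\end{proof}

\begin{proposition}\label{p-toric}
Assume (C3) and (C4). Then $S$ is a toric variety with open torus $S_0=S\cap V_0$. The map $\sigma:M/\Gamma\to S_0$ is induced by a homomorphism $\rho:M\to S_0$ with $\rho(A)=S_0$.
\end{proposition}

\begin{proof}
The algebra $\C[S]$ is a union of finite-dimensional $M$-modules, so it is the direct sum of its $A$-weight spaces. These are $M$-stable, and they are lines by Lemma~\ref{l-mult}. Hence the normal variety $S$ is toric for a quotient of $A$. This quotient is the group of all automorphisms of $\C[S]$ which preserve every weight line, so $M$ acts through it. Now $S\cap V_0=\sigma(Z_0)$ is the dense orbit. We identify it with the torus by means of the base point of $M/\Gamma$.
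\end{proof}

\section{The closed orbits}

Throughout this section, $(\bar X,D)$ is a log homogeneous compactification of $X=G/H$. The kernels of the evaluation maps from $\fg$ to the fibers of $\cT(-\log D)$ define the Tits morphism $\bar X\to\Gr(\fg)$. The Pl\"ucker bundle pulls back to $-(K_{\bar X}+D)$.

\begin{lemma}\label{l-stein}
Condition (C1) holds, and $\sigma:X\to V_0$ extends to the Stein factorization $\sigma:\bar X\to V$ of the Tits morphism. In particular $\sigma^*\cQ=\cT(-\log D)$.
\end{lemma}

\begin{proof}
Let $\bar X\to V'$ be the Stein factorization. Then $V'$ is normal and projective, and its $G$-orbits are the images of the finitely many strata. The closure of a stratum is analytic, so the closure of an orbit in $V'$ is a subvariety of the same dimension as the orbit. Removing those of lower dimension leaves a connected Zariski open union of open orbits. This is a single orbit $G/J$, the image of $X$.

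The map $\bar X\to V'$ is a homogeneous bundle over $G/J$. Its fibers there are connected manifolds, and they stay connected when $D$ is removed. Thus $J/H$ is connected. As $V'\to\Gr(\fg)$ is finite, $J$ has finite index in $N$. Hence $J=N^0H$. The orbit $\Ad(G)\fh$ is constructible and homogeneous, so it is locally closed. Finally $V'=V$ by normality.
\end{proof}

Fix a closed orbit $O\subset V$ and a closed orbit $Y\subset\sigma^{-1}(O)$, of codimension $r$ in $\bar X$. Since $O$ is simply connected, the isotropy group $G_o$ is connected. So is the compact manifold $F=Y\cap\sigma^{-1}(o)$, which is a $G_o$-orbit. Along $F$, the bundle $\cT(-\log D)$ is trivial with fiber $\fg/\fh_o$.

\begin{lemma}\label{l-euler}
The Euler vectors $e_1,\dots,e_r\in\fg/\fh_o$ are the same at all points of $F$. They lie in $\fg_o/\fh_o$ and are fixed by $G_o$. Moreover $G_o$ acts trivially on $\det(\fg_o/\fh_o)$.
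\end{lemma}

\begin{proof}
The branches of $D$ form a finite unramified covering of $F$. On it, $e$ is a holomorphic map to $\fg/\fh_o$, hence locally constant. This proves the first assertion, and shows that the covering is trivial. The connected group $G_o$ permutes the $e_i$, so it fixes them. They span $\fg_y/\fh_o\subset\fg_o/\fh_o$ for every $y\in F$. Thus $\fg_y$ is independent of $y$, and $\fg_o/\fg_y$ trivializes the tangent bundle of $F$. Lemma~\ref{l-volume} gives the last assertion.
\end{proof}

The normal bundle of $Y$ therefore splits along $F$ as $\cN=\cN_1\oplus\dots\oplus\cN_r$. Choose positive reals $a_1,\dots,a_r$ which are linearly independent over $\Q$, and choose $\xi\in\fg_o$ with class $\sum a_ie_i$. Let $\delta$ be the semisimple part of the image of $\xi$ in $\Lie\bG_o$.

We may assume that $\delta\in\Lie\bT$. Indeed, $\delta$ is tangent to a maximal torus of the parabolic subgroup $\bG_o$. This torus belongs to a triple $(\bL',\bB',\bT')$ with $\bB'o$ open in $O$. By Lemma~\ref{l-lift}, some $g\in G$ conjugates this triple to $(\bL,\bB,\bT)$. Then $go=o$, and we replace $\xi$ by $\Ad(g)\xi$.

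By Lemma~\ref{l-euler}, $\xi$ acts trivially on the rational $\bG_o$-module $\fg_o/\fh_o$. So does $\delta$. Hence $\delta\in\Lie\bT_0$.

\begin{proposition}\label{p-grading}
Let $\C[S]_c\ne0$ be the eigenspace of $\delta$ with eigenvalue $c$. Then $c=\sum a_i\alpha_i$ for a unique $\alpha\in\Z_{\ge0}^r$, and taking the leading term of $\sigma^*f$ along $Y$ gives a linear injection
\[
\C[S]_c\longrightarrow H^0(F,\cN^{-\alpha}),\qquad \cN^{-\alpha}=\textstyle\bigotimes_i\cN_i^{-\alpha_i}.
\]
We have $\C[S]_0=\C$, so (C3) holds. The elements of $\C[S]_c$ vanish at $o$ if $c>0$.
\end{proposition}

\begin{proof}
Let $\cI$ be the ideal sheaf of $Y$, and put $\cF^k=\sigma_*(\cI^k)\subset\cO_V$. These ideals are coherent by Grauert's theorem, hence algebraic. They are $G$-stable, hence $\bG$-stable, and $\cF^1$ is the ideal of $O$. So $\cF^k/\cF^{k+1}$ is a $\bG$-homogeneous vector bundle on $O$. Its fiber $\Phi_k$ at $o$ is a rational $\bG_o$-module.

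The inclusion $\cF^k/\cF^{k+1}\subset\sigma_*(\cI^k/\cI^{k+1})$ is an equivariant map of $G$-homogeneous bundles, so it is injective on fibers. Thus
\[
\Phi_k\subset H^0(F,\Sym^k\cN^*)=\bigoplus_{|\alpha|=k}H^0(F,\cN^{-\alpha})
\]
as $G_o$-modules. The field $\xi$ has value $\sum a_ie_i$ at every point of $F$, so it acts on the summand indexed by $\alpha$ as the scalar $\sum a_i\alpha_i$. In particular $\xi$ acts semisimply on $\Phi_k$. Therefore $\delta$ and $\xi$ agree on $\Phi_k$.

Let $0\ne f\in\C[S]_c$, regarded as a $U$-invariant function on $V^\circ$. Let $k$ be the order of $\sigma^*f$ along $Y$. The class of $f$ is a nonzero $U$-invariant section of $\cF^k/\cF^{k+1}$ over $O\cap V^\circ=Uo$. Its value in $\Phi_k$ is therefore a nonzero eigenvector of $\delta$ with eigenvalue $c$. So $c=\sum a_i\alpha_i$ with $|\alpha|=k$. Since $c$ determines $\alpha$ and $k$, we obtain the injection. Finally, $c=0$ is equivalent to $k=0$, that is, to $f(o)\ne0$. Thus evaluation at $o$ is injective on $\C[S]_0$.
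\end{proof}

Put $Z=\sigma^{-1}(S)\subset\bar X$. Then $\sigma^{-1}(V^\circ)=U\times Z$. So $Z$ is a connected manifold, $D_Z=D\cap Z$ has normal crossings, and $\cT(-\log D_Z)=\sigma^*\cQ_S$. The space $\fm$ of Proposition~\ref{p-slice} trivializes this bundle. Its fields are complete on $Z$, since they are complete on $S$ and $Z\to S$ is proper. Hence $M$ acts on $Z$, with the strata as orbits. One of them is $F=Y\cap Z$.

\begin{proposition}\label{p-model}
Condition (C4) holds, and $Z\simeq Z(M,\Gamma,\Sigma)$ for a fan with support $\cV$. The set $V^\circ\cap V_0$ is a single $\bB$-orbit.
\end{proposition}

\begin{proof}
Let $\eta\in\fm$ be the section with value $\sum a_ie_i$ at $o$. As a field on $Z$ it has this value at every point of $F$. Since $M$ preserves $F$ and its Euler vectors, $\eta$ is central. It preserves $\C[S]_c$, and it acts on leading terms along $F$ as the scalar $\sum a_i\alpha_i=c$. By Proposition~\ref{p-grading} it acts on $\C[S]_c$ as $c$. Hence
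\[
\lim_{t\to-\infty}\exp(t\eta)s=o\qquad\text{for all }s\in S.
\]

Let $D'$ be a connected component of the normalization of $D_Z$. The Euler section is an equivariant holomorphic map $e:D'\to\fm$. Since $\eta$ is central, $e$ is constant along the trajectories of $\eta$. As $D'\to S$ is proper, every trajectory accumulates on the compact fiber of $D'$ over $o$. So this fiber is nonempty, and $e$ takes all its values on it. By the maximum principle $e$ is constant, and by equivariance its value is central. As all components meet a fixed compact set, there are finitely many of them.

Now Proposition~\ref{p-recognize} applies, with the compact stratum $F$. It gives (C4) and $Z\simeq Z(M,\Gamma,\Sigma)$. Propositions~\ref{p-toric} and~\ref{p-proper} give $|\Sigma|=\cV$.

The torus $A\simeq(\C^*)^r$ belonging to $F$ fixes $F$ pointwise and acts on $\cN_i$ by its $i$-th coordinate. By Proposition~\ref{p-grading}, the spaces $\C[S]_c$ are therefore the $A$-weight lines. The torus $\bT$ preserves them, so it acts through a homomorphism $\bT\to S_0$. This homomorphism is surjective, because $\delta$ has distinct eigenvalues on distinct lines. Thus the $\bB$-stable set $V^\circ\cap V_0=U\times S_0$ is homogeneous under $U\bT\subset\bB$.
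\end{proof}

\begin{proposition}\label{p-unique}
Condition (C2) holds.
\end{proposition}

\begin{proof}
We show that $V^\circ$ does not depend on $O$. The group $\bP$ stabilizes the open $\bB$-orbit $V^\circ\cap V_0$. Conversely, the stabilizer of this orbit in $\bL$ contains $\bB$, so it is connected. It therefore preserves each component of the complement, hence the divisor of $\ell$, hence $\C\ell$. Thus $\bP$ and $U$ are independent of $O$.

The fiber of $\cL|_O\otimes K_O$ at $o$ is $\det(\fg_o/\fh_o)$. By Lemma~\ref{l-euler} this bundle has a nonzero $G$-invariant section, which is then $\bG$-invariant. So $\bT$ acts on the fiber of $\cL$ at $o$ as it does on $\det\fu$. Hence the weight of $\ell$ is independent of $O$. Since $\bB$ has an open orbit, two $\bB$-eigensections of the same weight are proportional. So $V^\circ$ is independent of $O$.

By Proposition~\ref{p-grading}, $o$ is the only $\bT$-fixed point of $S$, hence of $V^\circ=U\times S$. Therefore $o$ and $O$ are unique.
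\end{proof}

\section{Proofs of the theorems}

Note that (C2) implies $G\cdot V^\circ=V$. Indeed, the complement is a $\bG$-stable closed subvariety which does not contain $O$.

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l-stein} and Propositions~\ref{p-model} and~\ref{p-unique}, $V$ is spherical under $\bL$ and has one closed orbit. Over $V_0$ the map $\sigma$ is a homogeneous bundle. The logarithmic tangent bundle of its fiber is the trivial bundle whose fiber is the kernel of $\fg/\fh\to\fg/\Lie N$. This proves (1). Part (2) follows from Propositions~\ref{p-toric} and~\ref{p-model}.

Every $G$-orbit meets $U\times Z$, and the complement of $U\times Z$ is analytic. So the components and strata of $D$ correspond bijectively to those of $D_Z$. The $D_i$ are smooth, their intersections are connected, and the dual complex is $\Sigma$. By (F2), $\Sigma$ triangulates the intersection of the convex cone $\cV$ with a sphere in $E$. This cone has nonempty interior, since it contains the cone of $F$, of dimension $r=\dim E$. Since $\rho(A)=S_0$, it equals $E$ exactly when $S$ is a point, that is, when $V=O$. This proves (3).

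For (4), extend each character $\chi$ of $S_0$ to a $U$-invariant rational function $f_\chi$ on $V$. Let $\Delta_\chi$ be the part of its divisor supported outside $V_0$. It is $\bG$-invariant and additive in $\chi$. It equals the divisor of $f_\chi$ on $V^\circ$, so it is Cartier on $V=G\cdot V^\circ$, and it is effective if $\chi\in\C[S]$. Hence
\[
\hat V=\Spec_V\bigoplus_\chi\cO(\Delta_\chi)\,t^\chi
\]
is a $\bG$-equivariant principal $S_0$-bundle over $V$. Over $V_0$ it is $V_0\times S_0$, and the second projection $t$ extends to a $\bG$-invariant morphism $\hat V\to S$. Over $V^\circ$ the functions $b^\chi=f_\chi/t^\chi$ are invertible, and we obtain coordinates
\[
(u,b,t):\hat V|_{V^\circ}\xrightarrow{\ \sim\ }U\times S_0\times S,
\]
in which the projection to $V$ is $u\cdot(bt)$.

As $|\Sigma|=\cV$, the homomorphism $\rho\circ\lambda:T\to S_0$ extends to a morphism $\Omega_\Sigma\to S$. Define
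\[
W=\hat V\times_S\Omega_\Sigma .
\]
The group $\bG\times T$ acts on $W$, and $W$ is covered by the $G$-translates of $W|_{V^\circ}=U\times S_0\times\Omega_\Sigma$. So $W$ is a smooth variety containing $V_0\times T$ as a dense open set. It is spherical under $\bL\times T$.

By the proof of Proposition~\ref{p-recognize}, $\hat X|_{V^\circ}=U\times M/\Gamma\times\Omega_\Sigma$. In these coordinates the equivariant map $\sigma\times\mathrm{id}:X\times T\to V_0\times T$ reads
\[
(u,x,z)\longmapsto(u,\rho(x),z).
\]
It thus extends over $V^\circ$ to a locally trivial bundle with fiber $N^0H/H$. By equivariance it does so over every translate of $V^\circ$. The extensions agree on overlaps by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The preceding section shows that (C1)--(C4) are necessary, for all choices. It attaches to each compactification a fan with support $\cV$, given by the Euler vectors and the dual complex of $D_Z$. If two compactifications have the same fan, the identity of $X$ extends to an isomorphism over $V^\circ$. By equivariance it extends over all of $V$.

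Now assume (C1)--(C4). By Lemma~\ref{l-center}, $\cV$ is a rational polyhedral cone for the lattice $\Lambda\cap\Lie A$, which is a direct summand of $\Lambda$. Any subdivision of $\cV$ into regular cones is a fan in our sense. So it suffices to construct a compactification from an arbitrary fan $\Sigma$ with support $\cV$.

Put $X^\circ=U\times Z(M,\Gamma,\Sigma)$. By Proposition~\ref{p-proper}, $\sigma$ extends from $U\times Z_0$ to a proper map $p:X^\circ\to V^\circ$. By Proposition~\ref{p-slice} and its proof, the fundamental fields of $U\times M$ come from a regular frame of $\cQ|_{V^\circ}$. Each element of $\fg$ is thus a combination of them with coefficients in $\C[V^\circ]$, and conversely. So the elements of $\fg$ extend to logarithmic fields on $X^\circ$ which generate the logarithmic tangent bundle.

Let $g\in G$ and $v\in V^\circ\cap g^{-1}V^\circ$. We claim that the action of $g$ on $X$ extends holomorphically to a map from a neighborhood of $p^{-1}(v)$ to $X^\circ$. The set $\{g'\in G:g'v\in V^\circ\}$ is the complement of a proper analytic subset of $G$. So it contains a smooth path $g_t$ from $1$ to $g$. Choose a compact neighborhood $B$ of $v$ with $g_tB\subset V^\circ$ for all $t\in[0,1]$. Consider the time-dependent field $\dot g_tg_t^{-1}$ on $X^\circ$. A trajectory starting over $v'\in B$ lies over $g_tv'$, so it stays in a compact set, because $p$ is proper. The flow therefore exists up to time one, and it gives the desired extension.

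These extensions are unique by density. Applying the claim to $g^{-1}$ as well, we see that $g$ extends to a biholomorphic map
\[
p^{-1}(V^\circ\cap g^{-1}V^\circ)\longrightarrow p^{-1}(gV^\circ\cap V^\circ).
\]
Cover $V$ by finitely many translates of $V^\circ$, and glue copies of $X^\circ$ over them by these maps. The cocycle condition holds by density. The result $\bar X$ is separated and proper over $V$, as both properties are local on $V$. So it is a compact manifold, and it contains $X$ as the complement of a normal crossing divisor. The fields of $\fg$ extend to $\bar X$ and generate its logarithmic tangent bundle. They integrate to an action of the universal covering of $G$, which factors through $G$ because it does so on $X$. By Proposition~\ref{p-fan}, the fan of $\bar X$ is $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Assume that $\cT(-\log D)$ is trivial, and put $M=\Aut(\bar X,D)^0$. Then $\Lie M$ is the space of its global sections, and $\bar X\setminus D=M/\Gamma$ with $\Gamma$ discrete. The Euler section is a holomorphic map to $\Lie M$, defined on the normalization of $D$ outside a subset of codimension at least two. It extends by normality, and by compactness it is constant on each component. By equivariance its values $v_i$ are central. Propositions~\ref{p-recognize} and~\ref{p-proper} now give $\bar X\simeq Z(M,\Gamma,\Sigma)$ with $|\Sigma|=E$. (For quasihomogeneous germs of free divisors, the conclusion that $D$ has normal crossings everywhere is due to Liao and Schulze \cite{LS}.)

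The converse follows from Propositions~\ref{p-fan} and~\ref{p-proper}. They also show how to recover the triple from the pair: $M$ is the connected automorphism group, $\Gamma$ is an isotropy group of the open orbit, the $v_i$ are the Euler vectors, and $\Sigma$ is the dual complex.

If $M/\Gamma\to M/A\Gamma$ extends to $\bar X$, each $v_i$ induces a field with zeros on the parallelizable base. So $v_i\in\Lambda\cap\Lie A$, a group of rank $\dim E$. As the $\bar v_i$ span $E$, the $v_i$ generate a group of exactly this rank. Conversely, assume the rank condition. Let $I\in\Sigma$ be maximal and take $A=\lambda(T_I)$, as Proposition~\ref{p-recognize} permits. Then $\lambda(T)=A$, and $[x,z]\mapsto Ax$ is a bundle over $M/A\Gamma$. Its fiber $(A\times\Omega_\Sigma)/T$ is the toric variety of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Necessity is \cite[Theorem 3.2.1]{Br}. For sufficiency, let $B$ be a Borel subgroup of a Levi subgroup $L$, with open orbit $X_B$ in $X=G/H$. This orbit is affine, so its complement is a divisor. A power of the corresponding line bundle is $G$-linearizable. Let $\ell$ be its canonical section and $R$ the finite-dimensional $G$-module generated by $\ell$. By equivariant resolution, there is a smooth projective $G$-compactification $\bar X$ with normal crossing boundary $D$ to which the morphism $X\to\PP(R^*)$ extends. Let $X^\circ\subset\bar X$ be the preimage of $\{\ell\ne0\}$. Then
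\[
G\cdot X^\circ=\bar X,\qquad X^\circ\setminus D=X_B .
\]

Consider the smooth spherical $L$-variety $X'=L\cdot X^\circ$. A $B$-stable prime divisor of $X'$ which is not $L$-stable meets $X$ and misses $X_B$. So it misses $X^\circ$, and hence contains no $L$-orbit. This means that $X'$ is toroidal. For a toroidal variety, the complement of all such divisors is the product of a unipotent subgroup of $B$ and a toric variety under a quotient of a maximal torus of $B$, with $X_B$ as the product of the open orbits \cite[Theorem 29.1]{Tim}. Here the toric variety is smooth. Therefore $\Lie B$ generates $\cT(-\log D)$ on $X^\circ$, and $\fg$ generates it on $G\cdot X^\circ=\bar X$.
\end{proof}

\end{document}
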